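\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\numberwithin{equation}{section}

\begin{document}

\title[Chaos at a basin boundary via a contraction]{Chaotic dynamics at the
boundary of a basin of attraction via a contraction on sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fontich, Garijo and Jarque on a family of
planar maps that models the secant method near a critical three-cycle: the
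boundary of the basin of attraction of the origin contains sets on which a
return map is conjugate to the full shift of $N$ symbols, for every
$2\le N\le\infty$. We write the orbits as solutions of a scalar recurrence and
solve it with Banach's fixed point theorem. One estimate, valid for all maps of
the family, provides an explicit invariant Cantor set, places it in the boundary
of the basin, and shows that its homoclinic points are transversal.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that a map is chaotic is to label some of its orbits by
sequences of symbols, so that the dynamics becomes the shift. The reference
model is $(\Sigma_N,\sigma)$, where $\Sigma_N$ is the space of bi-infinite
sequences of $N$ symbols with the product topology and $(\sigma k)_n=k_{n+1}$.
For $N=\infty$ the symbols are the positive integers. In the plane, such a
labelling is usually obtained from a transversal homoclinic point by means of
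the Birkhoff--Smale theorem \cite{Mos}. For a concrete map with no small
parameter, finding that point can be the hardest part of the work.

Here we follow the opposite order, and construct the labelling first. We do so
for the maps
\begin{equation}\label{eq:T}
T_d(x,y)=\bigl(y-(x+y)^d,\ y-2(x+y)^d\bigr),\qquad d\ge 3\ \text{ odd},
\end{equation}
which arise by truncating the third iterate of the secant map near a critical
three-cycle \cite{BF,FGJ1}. Each $T_d$ is a homeomorphism of $\R^2$ whose
inverse fails to be differentiable on $\{y=x\}$. It fixes the origin and
exchanges the points $p_0=(0,1)$ and $p_1=(0,-1)$. Let
\[
\A_d(0)=\{z\in\R^2\mid T_d^n(z)\to(0,0)\ \text{ as } n\to\infty\}.
\]
Fontich, Garijo and Jarque showed in \cite{FGJ1} that $\partial\A_d(0)$ contains
the stable manifold of the cycle $\{p_0,p_1\}$. In \cite{FGJ2} they went on to
prove the following result.

\begin{theorem}[{\cite[Theorems B and C]{FGJ2}}]\label{thm:FGJ}
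Both $p_0$ and $p_1$ have transversal homoclinic points for $T_d^2$. For every
$2\le N\le\infty$, the boundary $\partial\A_d(0)$ contains a Cantor-like set on
which a return map of $T_d^2$ is conjugate to $(\Sigma_N,\sigma)$. In
particular, it contains periodic points of arbitrarily high period.
\end{theorem}

Theorem C of \cite{FGJ2} is worded in terms of ``the dynamics of $T_d^2$'', and
its proof builds the conjugacy for a return map, Moser's transversal map. We
have stated it in this form because it cannot hold for $T_d^2$ itself; see
Proposition~\ref{prop:literal}.

The proof in \cite{FGJ2}, the only one we know of, has several stages. Pieces of
the invariant manifolds are enclosed in curvilinear triangles and shown to
cross. A singular $\lambda$-lemma gives a homoclinic point with a contact of
finite order. Sternberg's linearization and an asymptotic analysis then give a
transversal one. Finally, Moser's construction is adapted to avoid the line
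$\{y=x\}$, and \cite{FGJ1} places the resulting set in the boundary. Our proof
needs none of these steps and uses no result of \cite{FGJ1,FGJ2}.

A \emph{run} of a sequence $s\in\{-1,+1\}^{\Z}$ is a maximal interval of
integers, finite or infinite, on which $s$ is constant. We consider the subshift
\[
X=\bigl\{s\in\{-1,+1\}^{\Z}\mid \text{every run of $s$ has length at least }5\bigr\}.
\]
Our first result realizes $X$ in the plane, for all odd $d\ge3$.

\begin{thmA}
There is a homeomorphism $h$ from $X$ onto a Cantor set $\Lambda\subset\R^2$
such that
\[
h(\sigma s)=-T_d(h(s))\qquad\text{and}\qquad h(-s)=-h(s).
\]
In particular, $T_d(\Lambda)=\Lambda$ and $T_d^2\circ h=h\circ\sigma^2$. The
constant sequences $+1$ and $-1$ are sent to $p_0$ and $p_1$, respectively, and
$\Lambda$ does not meet the lines $\{y=\pm x\}$.
\end{thmA}

Homoclinic points can now be read off from the symbols, and the estimate behind
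Theorem~A also rules out tangencies.

\begin{thmB}
Let $j\in\{0,1\}$. There is a dense subset of $\Lambda$ at whose points the
stable and unstable manifolds of $p_j$, as a fixed point of $T_d^2$, intersect
transversally.
\end{thmB}

To reach the basin we solve the same recurrence on a half-line, with the value
zero prescribed at the end. This leads to the main result, which together with
Theorem~B contains Theorem~\ref{thm:FGJ}.

\begin{thmC}
The invariant Cantor set $\Lambda$ is contained in $\partial\A_d(0)$. Moreover:
\begin{itemize}
\item[(a)] For every $2\le N\le\infty$ there is a set $\I_N\subset\Lambda$ on
which the first return map of $T_d^2$ is everywhere defined and topologically
conjugate to $(\Sigma_N,\sigma)$. The closure of $\I_N$ is a Cantor set.
\item[(b)] If $N$ is finite, $\I_N$ is itself a Cantor set and the return map is
the fixed iterate $T_d^{2m}$, where $m=\lceil (N+9)/2\rceil$.
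\item[(c)] Periodic points are dense in $\Lambda$, and every integer $m\ge5$ is
the minimal period under $T_d^2$ of one of them.
\end{itemize}
\end{thmC}

The closure in (a) is needed only because $\Sigma_\infty$ is not compact.

Finding orbits as fixed points of a contraction on sequences is a known method.
It comes from the anti-integrable limit of Aubry and Abramovici \cite{AA}; see
\cite{BT} for a survey. The closest precedent is the treatment of the H\'enon
map by Sterling and Meiss \cite{SM}, carried over to subshifts in \cite{SDM}.
Trapping solutions of a monotone recurrence between sub- and supersolutions is
also a familiar idea \cite{Ang}, and so is testing transversality through the
bounded solutions of the variational equation \cite{Pal}. What we add is the
recurrence \eqref{eq:rec}, a choice of intervals that makes it a contraction for
every $d$ with no small parameter, and the half-line argument for the boundary.

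Section~\ref{sec:prelim} contains the recurrence and three elementary lemmas.
Theorems A, B and C are proved in Sections~\ref{sec:A}, \ref{sec:B}
and~\ref{sec:C}, respectively. The proof of Theorem~C does not depend on
Theorem~B.

\section{Preliminaries}\label{sec:prelim}

We fix an odd $d\ge3$ and set $F=-T_d$. Since $T_d$ is an odd map,
$F^n=(-1)^nT_d^n$. Hence $F^2=T_d^2$, and $\A_d(0)$ is also the basin of the
origin for $F$. From now on points are written in the coordinates $u=y-x$,
$v=y+x$, and $r(t)=t^{1/d}$ denotes the real $d$-th root, which is odd and
increasing. Then
\begin{equation}\label{eq:F}
F(u,v)=\bigl(v^d,\ 3v^d-u-v\bigr),\qquad
F^{-1}(u,v)=\bigl(3u-r(u)-v,\ r(u)\bigr),
\end{equation}
and $p_0=(1,1)$, $p_1=(-1,-1)$ are fixed points of $F$.

\subsection*{The recurrence}
For $z\in\R^2$ and $n\in\Z$ we write $F^n(z)=(u_n(z),v_n(z))$. Note that
$v_n=r(u_{n+1})$. By \eqref{eq:F}, three real numbers $w_{n-1},w_n,w_{n+1}$
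satisfy $F(w_{n-1},r(w_n))=(w_n,r(w_{n+1}))$ if and only if
\begin{equation}\label{eq:rec}
w_n=\Phi(w)_n,\qquad\text{where}\qquad
\Phi(w)_n:=\tfrac13\bigl(w_{n-1}+r(w_n)+r(w_{n+1})\bigr).
\end{equation}
Therefore $z\mapsto(u_n(z))_{n\in\Z}$ is a bijection from $\R^2$ onto the set of
sequences fixed by $\Phi$, with inverse $w\mapsto(w_0,r(w_1))$.

\subsection*{Three lemmas}
The first lemma is all we need to know about the basin.

\begin{lemma}\label{lem:square}
The square $Q=\{|u|+|v|\le 2/3\}$ is contained in $\A_d(0)$.
\end{lemma}

\begin{proof}
Let $z=(u,v)\in Q$ and $q=v^{d-1}$. Then $0\le q\le 4/9$, so that
\[
q+|3q-1|=\max\{1-2q,\,4q-1\}\le 1-q/2 .
\]
It follows from \eqref{eq:F} that
\[
|u_1|+|v_1|\le |u|+|v|\bigl(q+|3q-1|\bigr)\le |u|+|v|-\tfrac12|v|^d .
\]
Thus the forward orbit of $z$ stays in $Q$ and $\sum_{n\ge0}|v_n|^d<\infty$.
Hence $v_n\to0$ and $u_{n+1}=v_n^d\to0$.
\end{proof}

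The second lemma removes the dependence on $d$ from the estimates.

\begin{lemma}\label{lem:root}
The following inequalities hold.
\begin{itemize}
\item[(a)] $r(1/8)\ge0.5$,\quad $r(0.43)\ge0.75$,\quad $r(0.75)\ge0.9$\quad
and\quad $r(0.85)\ge0.94$.
\item[(b)] $0<r'\le 4/3$ on $[1/8,1]$, and $r'\le 16/27$ on $[0.43,1]$.
\item[(c)] $r(2/3)-r(1/8)\le 3/8$.
\end{itemize}
\end{lemma}

\begin{proof}
On $[0,1]$ we have $r(t)\ge t^{1/3}$, so (a) follows from $0.5^3=1/8$,
$0.75^3<0.43$, $0.9^3<0.75$ and $0.94^3<0.85$.

Let $t\in[1/8,1]$. The function $\alpha\mapsto\alpha t^{\alpha-1}$ has
derivative $t^{\alpha-1}(1+\alpha\log t)$, which is positive for
$0<\alpha\le1/3$ because $\log 8<3$. Hence $r'(t)\le\frac13t^{-2/3}$. Using
$t^{1/3}\ge1/2$, or $t^{1/3}\ge3/4$ when $t\ge0.43$, we get (b). Integrating the
same bound gives $r(2/3)-r(1/8)\le(2/3)^{1/3}-1/2$, and (c) follows from
$(7/8)^3=343/512>2/3$.
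\end{proof}

\begin{lemma}\label{lem:X}
The space $X$ is a Cantor set. The non-constant periodic sequences are dense in
$X$. For each sign, so are the non-constant sequences that take this sign at all
but finitely many indices.
\end{lemma}

\begin{proof}
Clearly $X$ is a non-empty closed subset of $\{-1,+1\}^{\Z}$. Take a finite
block of a sequence of $X$, lengthen its initial and final runs by five symbols,
and append five $+1$'s and five $-1$'s. We can repeat this word periodically, or
pad it on both sides with $+1$'s, or with $-1$'s. This gives three different
non-constant sequences of $X$ that contain the block in its original position.
The density statements follow, and $X$ has no isolated points.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Let $s\in X$. We call an index $n$ \emph{first}, \emph{second},
\emph{penultimate} or \emph{last} if it occupies that position in its run, and
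\emph{inner} otherwise. These five types are mutually exclusive since runs have
length at least five. The type of $n$ depends only on $s_{n-2},\dots,s_{n+2}$.
We define $I_n(s)=s_nJ$, where the interval $J$ is given by the type of $n$:
\[
\begin{array}{c|ccccc}
n&\text{first}&\text{second}&\text{inner}&\text{penultimate}&\text{last}\\ \hline
J&[0.43,\,2/3]&[0.75,\,1]&[0.85,\,1]&[0.75,\,1]&[1/8,\,1/3]
\end{array}
\]
The box $\B(s)=\prod_{n\in\Z}I_n(s)$ is a non-empty, closed and convex subset of
$\ell^\infty(\Z)$.

\begin{lemma}\label{lem:box}
We have $\Phi(\B(s))\subset\B(s)$.
\end{lemma}

\begin{proof}
Let $w\in\B(s)$ and $n\in\Z$. As $r$ is odd, we may assume $s_n=+1$. We have to
check that the sum $S=w_{n-1}+r(w_n)+r(w_{n+1})$ lies in $3J$. It is increasing
in each of its three variables, so we bound it term by term.

If $n$ is first, then $n-1$ is last in a negative run and
$w_{n-1}\in[-1/3,-1/8]$. If $n$ is last, then $n+1$ is first in a negative run
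and $w_{n+1}\in[-2/3,-0.43]$. The successor of a second index and the
predecessor of a penultimate index are inner. Both neighbours of an inner index
carry values at least $0.75$. With Lemma~\ref{lem:root}(a) and (c) we obtain
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
n&\text{lower bound for }S&\text{upper bound for }S\\ \hline
\text{first}&-1/3+0.75+0.9>3\cdot0.43&0+1+1=3\cdot(2/3)\\
\text{second}&0.43+0.9+0.94>3\cdot0.75&3\\
\text{inner}&0.75+0.9+0.9=3\cdot0.85&3\\
\text{penultimate}&0.85+0.9+0.5=3\cdot0.75&3\\
\text{last}&0.75+r(1/8)-r(2/3)\ge3\cdot(1/8)&1+r(1/3)-r(0.43)<3\cdot(1/3)
\end{array}
\]
and the lemma follows.
\end{proof}

Two consecutive indices cannot both be last. Hence, for $w\in\B(s)$, both
$|w_n|$ and $|w_{n+1}|$ lie in $[1/8,1]$ and one of them is at least $0.43$. By
Lemma~\ref{lem:root}(b),
\begin{equation}\label{eq:kappa}
\tfrac13\bigl(1+r'(w_n)+r'(w_{n+1})\bigr)\le
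\tfrac13\Bigl(1+\tfrac43+\tfrac{16}{27}\Bigr)=\tfrac{79}{81}<1,\qquad n\in\Z .
\end{equation}
By the mean value theorem, $\Phi$ is a contraction of $\B(s)$ in the supremum
norm, so it has exactly one fixed point there. In terms of orbits, \emph{there
is exactly one point $h(s)\in\R^2$ such that}
\begin{equation}\label{eq:h}
u_n(h(s))\in I_n(s)\qquad\text{for all } n\in\Z .
\end{equation}
The next consequence of uniqueness will be used twice.

\begin{lemma}\label{lem:limit}
Let $s\in X$ and let $(z^k)_{k\ge1}$ be a sequence in $\R^2$. Assume that, for
each $n\in\Z$, we have $u_n(z^k)\in I_n(s)$ for all large $k$. Then
$z^k\to h(s)$.
\end{lemma}

\begin{proof}
The sequence $z^k=(u_0(z^k),r(u_1(z^k)))$ is bounded. Since each $u_n$ is
continuous, any accumulation point $z$ satisfies $u_n(z)\in I_n(s)$ for all $n$.
Hence $z=h(s)$.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
If $s^k\to s$ in $X$, then for each $n$ we have $I_n(s^k)=I_n(s)$ for large $k$.
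So $h(s^k)\to h(s)$ by Lemma~\ref{lem:limit}, and $h$ is continuous. It is
injective because $s_n$ is the sign of $u_n(h(s))$. By Lemma~\ref{lem:X}, $h$ is
a homeomorphism onto a Cantor set $\Lambda$.

We have $I_n(\sigma s)=I_{n+1}(s)$ and $I_n(-s)=-I_n(s)$, while
$u_n(F(z))=u_{n+1}(z)$ and $u_n(-z)=-u_n(z)$. Uniqueness in \eqref{eq:h} gives
$h(\sigma s)=F(h(s))$ and $h(-s)=-h(s)$. It also identifies the images of the
constant sequences, since $u_n(p_0)=1$ and $u_n(p_1)=-1$ for all $n$. Finally,
$u=u_0$ and $v=r(u_1)$ do not vanish on $\Lambda$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

From \eqref{eq:F},
\[
DF(u,v)=\begin{pmatrix}0&dv^{d-1}\\-1&3dv^{d-1}-1\end{pmatrix},\qquad
\det DF(u,v)=dv^{d-1}.
\]
At $p_j$ the characteristic polynomial is $\lambda^2-(3d-1)\lambda+d$, which is
positive at $0$ and negative at $1$. So $p_j$ is a hyperbolic saddle of $F$, and
it has smooth local stable and unstable manifolds. Its invariant manifolds for
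$F$ and for $F^2=T_d^2$ are the same.

\begin{proof}[Proof of Theorem B]
Let $s\in X$ be non-constant with $s_n=(-1)^j$ for all large $|n|$, and let
$z=h(s)$. Such points are dense in $\Lambda$ by Lemma~\ref{lem:X}. By Theorem~A,
$z\ne p_j$ and $F^n(z)=h(\sigma^ns)\to p_j$ as $n\to\pm\infty$. Thus $z$ is a
homoclinic point.

Since $v\ne0$ on $\Lambda$, every iterate $F^n$, $n\in\Z$, is a local
diffeomorphism at $z$. Transporting the local manifolds along the orbit, we see
that the stable and unstable manifolds of $p_j$ pass through $z$ as smooth arcs.
Let $\zeta$ be a vector tangent to both. Then $DF^n(z)\zeta\to0$ as
$n\to\pm\infty$, so the first components $\xi_n=Du_n(z)\zeta$ form a bounded
sequence. Differentiating \eqref{eq:rec} at $w_n=u_n(z)$ gives
\[
\xi_n=\tfrac13\bigl(\xi_{n-1}+r'(w_n)\xi_n+r'(w_{n+1})\xi_{n+1}\bigr).
\]
By \eqref{eq:kappa}, $\sup_n|\xi_n|\le\frac{79}{81}\sup_n|\xi_n|$. Hence all the
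$\xi_n$ vanish and $\zeta=(\xi_0,r'(w_1)\xi_1)=0$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

We first locate $\Lambda$, and then select the full shifts inside it.

\begin{proposition}\label{prop:boundary}
We have $\Lambda\subset\partial\A_d(0)$.
\end{proposition}

\begin{proof}
The set $\Lambda$ is compact and invariant and does not contain the origin, so
it is disjoint from $\A_d(0)$. It remains to see that it lies in the closure of
$\A_d(0)$. By Lemma~\ref{lem:X} it is enough to approximate $h(s)$ when $s$ is
periodic and non-constant. Such an $s$ has arbitrarily large last indices. Let
$M>0$ be one of them.

Consider the box of one-sided sequences $(w_n)_{n\le M}$ defined by
\[
w_n\in I_n(s)\quad\text{for } n<M,\qquad s_Mw_M\in[1/8,\,2/3],
\]
and let $\Phi$ act on it with the convention $w_{M+1}=0$. This box is invariant.
Indeed, for $n<M$ the bounds of Lemma~\ref{lem:box} apply unchanged, since the
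row of the penultimate index $M-1$ only uses $1/8\le s_Mw_M\le1$. For $n=M$ we
have
\[
3s_M\Phi(w)_M=|w_{M-1}|+r(|w_M|)\in[0.75+0.5,\,2]\subset3\cdot[1/8,\,2/3].
\]
The bound \eqref{eq:kappa} also persists, with the term $r'(w_{n+1})$ absent
when $n=M$. So $\Phi$ is again a contraction, and it has a fixed point $w$ in
this box.

Put $z^M=(w_0,r(w_1))$. By \eqref{eq:rec}, $F^n(z^M)=(w_n,r(w_{n+1}))$ for all
$n\le M$. In particular $F^M(z^M)=(w_M,0)\in Q$, so $z^M\in\A_d(0)$ by
Lemma~\ref{lem:square}. Moreover, $u_n(z^M)\in I_n(s)$ for all $n<M$. Letting
$M\to\infty$ along the last indices, Lemma~\ref{lem:limit} gives $z^M\to h(s)$.
\end{proof}

\begin{proof}[End of the proof of Theorem C]
Let $W(a,b)$ be the word made of $a$ symbols $+1$ followed by $b$ symbols $-1$.
With $m$ as in (b), we set
\[
W_i=W(4+i,\,2m-4-i),\quad 1\le i\le N,\qquad\text{if } N<\infty,
\]
and $W_i=W(5,\,2i+3)$, $i\ge1$, if $N=\infty$. In both cases the words $W_i$ are
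distinct, their lengths are even, and their runs have length at least five. For
$k\in\Sigma_N$ let $c(k)\in X$ be the concatenation
$\cdots W_{k_{-1}}W_{k_0}W_{k_1}\cdots$, where $W_{k_0}$ starts at index $0$.
We define $\I_N=h(c(\Sigma_N))$.

The words of $c(k)$ start exactly at the indices where the sign changes from
$-1$ to $+1$. Hence every finite block of $k$ is determined by a finite block of
$c(k)$, and conversely, so $c$ is a homeomorphism onto its image. For the same
reason, the least $n>0$ with $\sigma^nc(k)\in c(\Sigma_N)$ is the length of
$W_{k_0}$. This number is even, and for it $\sigma^nc(k)=c(\sigma k)$. By
Theorem~A, $h\circ c$ conjugates $(\Sigma_N,\sigma)$ to the first return map of
$T_d^2$ to $\I_N$. The closure of $\I_N$ is a closed subset of $\Lambda$ without
isolated points, hence a Cantor set. This proves (a). If $N$ is finite,
$\Sigma_N$ is compact and all the words have length $2m$, which gives (b).

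Finally, periodic points are dense in $\Lambda$ by Lemma~\ref{lem:X}. For any
$m\ge5$, the periodic repetition of $W(m,m)$ belongs to $X$ and has minimal
period $m$ under $\sigma^2$. This proves (c).
\end{proof}

\subsection*{On the need for a return map}
The following fact is not used above. It explains the form in which we have
stated Theorems~\ref{thm:FGJ} and~C.

\begin{proposition}\label{prop:literal}
If $N\ge3$, or if $N=2$ and $d=3$, there is no invariant subset of
$\partial\A_d(0)$ on which $T_d^2$ itself is conjugate to $(\Sigma_N,\sigma)$.
\end{proposition}

\begin{proof}
Let $w$ be a $2$-periodic solution of \eqref{eq:rec}. Subtracting two
consecutive equations gives $w_0=w_1$, and then $w_0=r(w_0)$. So the only fixed
points of $T_d^2$ are $p_0$, $p_1$ and the origin, which is interior to
$\A_d(0)$. Since $\sigma$ has $N$ fixed points, this excludes $N\ge3$.

For $d=3$ we show that $T_3^2$ has no point of minimal period two. Such a point
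would give a non-constant $4$-periodic solution of
\[
g(v_n)=v_{n-1}^3+v_{n+1},\qquad g(t)=3t^3-t,
\]
and Lemma~\ref{lem:square} would force
\begin{equation}\label{eq:out}
|v_{n-1}|^3+|v_n|>2/3\qquad\text{for all } n.
\end{equation}
The equation at an index where $|v_n|$ is maximal shows that $|v_n|\le1$ for all
$n$. For $t\ge0$ we have $g(t)\ge-2/9$, and $g(t)\le0$ implies $t^3<1/5$. Up to a
shift of the index and a global change of sign, there are three cases.

\smallskip
\noindent\emph{Case 1: all $v_n\ge0$.} Summing over a period gives
$\sum(v_n-v_n^3)=0$, so each $v_n$ is $0$ or $1$. The equation then makes the
sequence constant.

\smallskip
\noindent\emph{Case 2: $v_0\ge0$ and $v_{\pm1}\le0$.} Then
$-2/9\le g(v_0)\le v_1\le0$. So $v_0^3+|v_1|<1/5+2/9$, contrary to
\eqref{eq:out}.

\smallskip
\noindent\emph{Case 3: $(v_0,v_1,v_2,v_3)=(a,b,-a',-b')$ with $a\ge a'\ge0$ and
$b,b'\ge0$.} From $g(a)=b-b'^3\le1$ we get $a<6/7$. Also
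$-2/9\le g(b')=a'^3-a\le a^3-a\le0$. Since $t-t^3>2/9$ on $[1/4,6/7]$, we
conclude that $a<1/4$. So $b'^3+a<1/5+1/4$, again contrary to \eqref{eq:out}.
\end{proof}

\end{document}
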